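\documentclass[11pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the refined upper bound on Schur-like numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, based on a single extremal choice, of the theorem of Hegde, Lott, Petridis and Ponagandla that $x_1+\dots+x_{m+1}=y_1+\dots+y_m$ has a monochromatic solution in every $r$-coloring of $\{1,\dots,N\}$ once $N\ge\prod_{k=1}^r(1+2k^{1/m})$.
\end{abstract}

\section{Introduction}

Schur \cite{Schur} proved that if $N\ge e\,r!$ and $[N]=\{1,\dots,N\}$ is split into $r$ color classes, then some class contains a solution to $x+y=z$. His equation is the case $m=1$ of
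\begin{equation}\label{eq:schurlike}
x_1+\dots+x_{m+1}=y_1+\dots+y_m,
\end{equation}
in which the variables need not be distinct. The \emph{Schur-like number} $S_m(r)$ is the smallest $N$ for which no $r$-coloring of $[N]$ avoids monochromatic solutions to \eqref{eq:schurlike}.

The factorial bound can be improved as soon as $m=2$. Cwalina and Schoen \cite{CS} showed that $S_2(r)=o(r!)$, and Ko\'sciuszko \cite{Kos} obtained
\[
S_2(r)\le 3^r\sqrt{(r+1)!}.
\]

Progress for general $m$ came from a weighting argument that Axenovich et al.\ \cite{ACJMR} devised for Ramsey numbers of odd cycles, and which Huang, Yang and Chen \cite{HYC} have since sharpened in that setting. Miyazaki et al.\ \cite{MMPZ} adapted it to prove
\[
S_m(r)\le(2m+1)^r(r!)^{1/m}+1,
\]
and Hegde et al.\ \cite{HLPP} then removed the dependence on $m$ from the base of the exponential. This note gives a simpler, self-contained proof of their result.

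\begin{theorem}[{\cite[Theorem 1]{HLPP}}]\label{thm:main}
For all positive integers $r$, $m$ and $N$ with
\[
N\ge\prod_{k=1}^r(1+2k^{1/m}),
\]
every $r$-coloring of $[N]$ admits a monochromatic solution to \eqref{eq:schurlike}.
\end{theorem}

The product is at most $3^r(r!)^{1/m}$. Coloring by $2$-adic valuation gives $S_m(r)\ge2^r$ \cite{MMPZ}, so $S_m(r)$ is exponential in $r$ when $m\ge\log r$.

Let us indicate what is borrowed and what is new. We use the scheme of \cite{ACJMR}: weight each point according to the number of colors it sees, and delete points without lowering the total weight. Weights of product form come from \cite{MMPZ}. The particular weights below, and the splitting of a neighborhood into two signed halves, come from \cite{HLPP}.

The difference lies in finding what to delete. The proof in \cite{HLPP} fixes a root and a color, builds a two-parameter family of sets of endpoints of walks, and deletes the neighborhood of one of these sets if it is light enough. If none is, it runs a growth iteration through the family, makes a second kind of reduction, and accounts for the weight of the root by further numerical estimates. We instead choose the color and the set together so as to maximize one ratio, in the spirit of Petridis's proof of Pl\"unnecke's inequality \cite{Pet}, and we let the root compete like any other set. The maximizer always has a light neighborhood. Thus the walks, the iteration, the second reduction and its estimates are no longer needed.

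\section[Proof of Theorem 1]{Proof of Theorem~\ref{thm:main}}

Throughout, we fix an $r$-coloring of $[N]$ with no monochromatic solution to \eqref{eq:schurlike}. A \emph{class} is a nonempty color class. Writing $iA$ for the $i$-fold sumset $A+\dots+A$, our assumption is that every class $A$ satisfies
\[
A\cap(mA-mA)=\varnothing.
\]
Call a set $Z$ of integers \emph{$(A,i)$-narrow} if $Z-Z\subseteq iA-iA$. Subsets of an $(A,i)$-narrow set are again $(A,i)$-narrow. We need the following sumset form of \cite[Lemmas 2 and 3]{HLPP}.

\begin{lemma}\label{lem:narrow}
Let $A$ be a class, let $1\le i\le m$, and let $Z$ be $(A,i)$-narrow. Then $Z+A$ and $Z-A$ are $(A,i+1)$-narrow and disjoint from $Z$.
\end{lemma}

\begin{proof}
Both sets have difference set $(Z-Z)+(A-A)$. If either met $Z$, then $A$ would meet $Z-Z\subseteq iA-iA\subseteq mA-mA$.
\end{proof}

Next come the weights. Given $V\subseteq[N+1]$, say that $x\in V$ \emph{sees} the class $A$ in $V$ if $|x-y|\in A$ for some $y\in V$. Let $d_V(x)$ be the number of classes that $x$ sees in $V$, and for $U\subseteq V$ put
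\[
w_V(U)=\sum_{x\in U}\ \prod_{k=1}^{d_V(x)}\frac1{1+2k^{1/m}}.
\]

\begin{proposition}\label{prop:weight}
Every $V\subseteq[N+1]$ satisfies $w_V(V)\le1$.
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case $|V|\le1$ being clear. Let $|V|\ge2$ and write $w=w_V$. Take $v\in V$ with $d=d_V(v)$ as small as possible, and set $t=d^{1/m}\ge1$.

Consider all triples $(A,i,Z)$ in which $A$ is a class, $1\le i\le m$, and $Z\subseteq V$ is an $(A,i)$-narrow set whose elements all see $A$ in $V$. Choose one that maximizes
\[
w(Z)/t^{\,i}.
\]
The set $\{v\}$ competes with $i=1$ and any class seen by $v$, so $Z\ne\varnothing$. Let $B$ be the union of $V\cap(Z+A)$ and $V\cap(Z-A)$. It is nonempty because the elements of $Z$ see $A$, and it is disjoint from $Z$ by Lemma~\ref{lem:narrow}. We claim that
\begin{equation}\label{eq:light}
w(B)\le2t\,w(Z).
\end{equation}

If $i<m$, the two sets forming $B$ compete at level $i+1$, since they are $(A,i+1)$-narrow and their elements see $A$. Each therefore has weight at most $t\,w(Z)$, which gives \eqref{eq:light}.

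If $i=m$, cover $V$ by $\{v\}$ and the $2d$ sets $V\cap(v+A')$ and $V\cap(v-A')$, where $A'$ runs over the classes seen by $v$. Each of these $2d+1$ sets competes at level $1$, so has weight at most $t^{1-m}w(Z)$. As $d=t^m$, we get \eqref{eq:light} from
\begin{equation}\label{eq:top}
w(B)+w(Z)\le w(V)\le(2d+1)\,t^{1-m}\,w(Z)\le(2t+1)\,w(Z).
\end{equation}

Now pass to $V'=V\setminus B$. No remaining point sees a new class, so none loses weight. Each $x\in Z$ remains and stops seeing $A$, so its weight is multiplied by at least $1+2d_V(x)^{1/m}\ge1+2t$. By \eqref{eq:light} and the induction hypothesis,
\[
w(V)\le w(V)-w(B)+2t\,w(Z)\le w_{V'}(V')\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:weight} to $V=[N+1]$. No point sees more than $r$ classes, so a coloring without monochromatic solutions can exist only if
\[
N+1\le\prod_{k=1}^r(1+2k^{1/m}).\qedhere
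\]
\end{proof}

\begin{remark}
The proof uses only two properties of $t=d^{1/m}$: it increases with $d$, and it satisfies the last inequality in \eqref{eq:top}. Theorem~\ref{thm:main} therefore remains true with $k^{1/m}$ replaced by the positive root of $2t^m+t^{m-1}=2k+1$, which is strictly smaller when $k,m\ge2$. We do not treat the further refinement announced without proof at the end of \cite{HLPP}.
\end{remark}

\end{document}
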